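\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{url}

\newcommand{\mbf}{\mathbf}
\newcommand{\op}{\operatorname}
\newcommand{\CJ}{\op{CJ}}
\newcommand{\CM}{\op{CM}}
\newcommand{\N}{\mathbb N}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}
\renewcommand{\ngeq}{\ngeqslant}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{prob}[thm]{Problem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}


\begin{document}

\begin{abstract}
Nation and Paolini showed that an infinite free lattice has a decidable universal theory and an undecidable full theory. We prove that the $\exists\forall$-theory is already undecidable, and that the full theory is computably isomorphic to true arithmetic. For $3 \leq n < \omega$ we prove that the free lattice $\mbf F_n$ is bi-interpretable with $(\N,+,\cdot)$. Consequently a single sentence characterizes $\mbf F_n$ among the finitely generated lattices, which solves the problem of first-order rigidity of free lattices.
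\end{abstract}

\title[Free lattices and arithmetic]{Free lattices and arithmetic: Two quantifiers, bi-interpretability and first-order rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Once the theory of a structure is known to be undecidable, two finer questions arise: how many quantifiers does undecidability require, and how much of arithmetic does the structure contain? The strongest answer to the second question is bi-interpretability with $(\N,+,\cdot)$. This holds for non-cyclic free monoids of finite rank \cite{quine, KL} and for infinite finitely generated integral domains \cite{AKNS}. It fails for the integral Heisenberg group, although that group interprets arithmetic \cite{khelif}.

\medskip
The model theory of free lattices was developed by Nation and Paolini in \cite{NaPaI, NaPaII, NaPaIII}. In \cite{NaPaII} they proved that the universal theory of an infinite free lattice is decidable. The main theorem of \cite{NaPaIII} says that the full theory is undecidable, both for each $\mbf F_\lambda$ with $\lambda \geq 3$ and for the classes of all, and of all finitely generated, free lattices. (Undecidability of the theory of a free lattice is also announced in the title of a 1967 note of Khisamiev \cite{khisamiev}, whose text we have not seen.) Our first theorem sharpens all three statements, in quantifier complexity and in degree.

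\begin{thm}\label{main_th}
Let $T$ be the first-order theory of the class of free lattices, or of the class of finitely generated free lattices, or of $\mbf F_\lambda$ for a cardinal $\lambda \geq 3$.
\begin{enumerate}[(1)]
\item The $\exists\forall$-fragment and the $\forall\exists$-fragment of $T$ are undecidable.
\item $T$ is computably isomorphic to $\op{Th}(\N,+,\cdot)$.
\end{enumerate}
\end{thm}

By \cite{NaPaII}, the number of quantifier blocks in (1) is optimal for every $\mbf F_\lambda$. In finite rank, (2) can be strengthened from the theory to the structure itself.

\begin{thm}\label{bi_th}
For $3 \leq n < \omega$, the lattice $\mbf F_n$ is bi-interpretable with $(\N,+,\cdot)$, with the free generators as parameters.
\end{thm}

This fails in all other ranks (Remark~\ref{rem_infinite}). The problem left open in \cite{NaPaIII}, which goes back to \cite{NaPaI}, asks whether $\mbf F_n$ is \emph{first-order rigid}, that is, whether it is the only finitely generated model of its theory. This was known among projective lattices \cite{NaPaII}. Theorem~\ref{bi_th} gives a positive answer in general, with one sentence in place of the whole theory.

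\begin{cor}\label{main_cor}
Let $3 \leq n < \omega$.
\begin{enumerate}[(1)]
\item There is a sentence whose only finitely generated model, up to isomorphism, is $\mbf F_n$. In particular, $\mbf F_n$ is first-order rigid.
\item A relation on $\mbf F_n$ is definable without parameters if and only if it is arithmetical and invariant under permutations of the generators.
\end{enumerate}
\end{cor}

We comment briefly on the proofs. The idea of storing finite structures in canonical forms comes from \cite{NaPaIII}. For Theorem~\ref{main_th}(1) we observe that canonical joinands can be recognized existentially, and that a non-inequality asserts the existence of a canonical joinand without using a quantifier. For Theorem~\ref{main_th}(2) we use polynomials modelled on Whitman's infinite chain in $\mbf F_3$ to obtain a definable infinite set $\Delta$ on which we can quantify over finite relations. The main work, for Theorem~\ref{bi_th}, is to extend this coding from $\Delta$ to all completely join irreducible elements. It rests on the theory of covers of Freese and Nation \cite{FN85} and on a descent argument (Proposition~\ref{prop_descent}).

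\medskip
One natural fragment lies between the decidable and the undecidable ones, and we do not settle it.

\begin{prob}
Is the existential theory of $\mbf F_n$ $(n \geq 3)$ decidable when constants for the generators are allowed?
\end{prob}

\subsection{Notation}

Our language is $\{+,\cdot\}$, for join and meet, and $a \leq b$ abbreviates $a+b=b$. The choice of language matters only for Theorem~\ref{main_th}(1); in the language $\{\leq\}$ our $\exists\forall$-sentences become $\exists\forall\exists$. Throughout, $\mbf F = \mbf F(X)$ is a free lattice and \emph{generator} means member of $X$. ``Definable'' allows parameters. For finite sets, $A \ll B$ means that each member of $A$ is below a member of $B$. The \emph{length} of an element is the least length of a term representing it.

\section{Preliminaries}

\begin{fact}[{Whitman \cite{W1, W2}; see \cite[Chapter~I]{the_book}}]\label{fact_whitman} \
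\begin{enumerate}[(1)]
\item $\mbf F$ satisfies (W): if $\prod_i a_i \leq \sum_j b_j$ (finite nonempty families), then some $a_i$ is below $\sum_j b_j$, or $\prod_i a_i$ is below some $b_j$.
\item The generators form an antichain, and they are exactly the elements which are both join prime and meet prime. Every other element is a proper join or a proper meet, but not both.
\item For each $a$ there is a finite antichain $\CJ(a)$ with join $a$ such that $\CJ(a) \ll B$ whenever $a = \sum B$. Its members are the \emph{canonical joinands} of $a$, and the set $\CM(a)$ of \emph{canonical meetands} is defined dually. If $a$ is not a proper join, then $\CJ(a) = \{a\}$; otherwise the canonical joinands are shorter than $a$. Each $u \in \CJ(a)$ is a generator, or a proper meet none of whose canonical meetands is below $a$.
\item Every finitely generated free lattice embeds in $\mbf F_3$, and the word problem for free lattices is decidable.
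\end{enumerate}
\end{fact}

We use the primeness of the generators constantly and without comment.

\begin{definition}
An element $u$ is \emph{$a$-prime} if $u \leq a$, and $u \leq b+c \leq a$ implies $u \leq b$ or $u \leq c$. The dual notion is \emph{$a$-coprime}.
\end{definition}

\begin{lm}\label{lm_prime} \
\begin{enumerate}[(1)]
\item If $u \leq a$ is a generator, or $u = \prod_i u_i \leq a$ with no $u_i \leq a$, then $u$ is $a$-prime.
\item $\CJ(a)$ is the set of maximal $a$-prime elements. In particular, the relation $u \in \CJ(a)$ is first-order.
\item If $a$ is the join of a finite antichain $A$ of $a$-prime elements, then $\CJ(a) = A$.
\end{enumerate}
\end{lm}

\begin{proof}
Item (1) follows from (W). By (1), the members of $\CJ(a)$ are $a$-prime, and every $a$-prime element is below one of them. This gives (2). In (3) we have $A \ll \CJ(a) \ll A$, and both sets are antichains.
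\end{proof}

\section{Undecidability with two quantifiers}

A \emph{domino system} is a triple $\mathcal D = (D,H_1,H_2)$, with $D$ finite and $H_1, H_2 \subseteq D^2$. Let $e_1 = (1,0)$ and $e_2 = (0,1)$. A \emph{periodic tiling} is a map $\tau : (\mathbb Z/N)^2 \to D$, for some $N \geq 1$, such that $(\tau(s),\tau(s+e_j)) \in H_j$ for all $s$ and $j = 1,2$.

\begin{fact}[Gurevich and Koryakov \cite{GK}]\label{fact_tiling}
It is undecidable whether a domino system has a periodic tiling.
\end{fact}

Consider the following two formulas, the first existential and the second universal:
\begin{align*}
\op{Jn}(u,a) &: \quad \exists u_1 u_2 b \ (u = u_1u_2 \ \&\ u_1 \nleq a \ \&\ u_2 \nleq a \ \&\ u+b = a \ \&\ b \neq a), \\
\op{Good}(a,p_1,p_2) &: \quad a \leq p_1+p_2 \ \&\ \textstyle\bigwedge_{i=1,2} \big(a \nleq p_i \ \&\ \forall b \, (ap_i + b = a \to b = a)\big).
\end{align*}
We write $\op{Jn}^d$ and $\op{Good}^d$ for their duals.

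\begin{lm}\label{lm_good}
$\op{Good}(a,p_1,p_2)$ holds in $\mbf F$ if and only if $a \leq p_1+p_2$ and no canonical joinand of $a$ is below $p_1$ or $p_2$. In that case, $\op{Jn}(u,a)$ holds if and only if $u \in \CJ(a)$.
\end{lm}

\begin{proof}
If no canonical joinand is below $p_i$, then $a \nleq p_i$, and $ap_i+b=a$ puts every canonical joinand below $b$. If some $u \in \CJ(a)$ is below $p_i$, then either $a = u \leq p_i$, or the join $b$ of the other canonical joinands satisfies $ap_i+b = a \neq b$. This proves the first statement.

Assume $\op{Good}(a,p_1,p_2)$. If $\op{Jn}(u,a)$ holds, then $u$ is $a$-prime. Some canonical joinand is not below $b$, so it is below $u$, and it equals $u$ by maximality. Conversely, let $u \in \CJ(a)$. It is not join prime, so it is a proper meet. Let $u_1$ be one of its canonical meetands and $u_2 > u$ the meet of the others. Then $u_1 \nleq a$. Also $u_2 \nleq a$, since otherwise $u_2$ would be $a$-prime, against the maximality of $u$. Finally, take for $b$ the join of $ap_1$ and the other canonical joinands of $a$; then $u \nleq b$.
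\end{proof}

Given $\mathcal D$, let $\sigma_{\mathcal D}$ say that there exist $a_1, a_2, c_0, c_1, c_2, p_1, p_2, q_1, q_2$ and $(r_d)_{d \in D}$ satisfying conditions (a)--(e) below. We write $u \in A_i$ for $\op{Jn}(u,a_i)$ and $m \in B_j$ for $\op{Jn}^d(m,c_j)$. For all $i \in \{1,2\}$ and $j \in \{0,1,2\}$ we require:
\begin{enumerate}[(a)]
\item $\op{Good}(a_i,p_1,p_2)$ and $\op{Good}^d(c_j,q_1,q_2)$;
\item $u \nleq c_j$ for all $u \in A_i$, and $a_i \nleq m$ for all $m \in B_j$;
\item if $u,u' \in A_i$ and $m,m' \in B_j$, with $u \nleq m$ and $u' \nleq m'$, then $u = u' \leftrightarrow m = m'$.
\end{enumerate}
By (a), $A_i = \CJ(a_i)$ and $B_j = \CM(c_j)$. So (b) and (c) say that the relation $u \nleq m$ is the graph of a bijection $\beta_{ij} : A_i \to B_j$. For $j = 1,2$ let $h_j = \beta_{1j}^{-1}\beta_{2j}\beta_{20}^{-1}\beta_{10}$. This is a permutation of $A_1$, and its graph is given by an existential formula. The remaining conditions are:
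\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item if $u_1 = h_1(u)$, $u_2 = h_2(u)$, $v = h_2(u_1)$ and $v' = h_1(u_2)$, then $v = v'$;
\item each $u \in A_1$ is below some $r_d$; and if $u' = h_j(u)$ and $(d,d') \notin H_j$, then $u \nleq r_d$ or $u' \nleq r_{d'}$.
\end{enumerate}
Conditions (b)--(e) consist of universally quantified implications with existential hypotheses and quantifier-free conclusions. Hence $\sigma_{\mathcal D}$ is an $\exists\forall$-sentence.

\begin{lm}\label{lm_translate} \
\begin{enumerate}[(1)]
\item If some free lattice satisfies $\sigma_{\mathcal D}$, then $\mathcal D$ has a periodic tiling.
\item If $\mathcal D$ has a periodic tiling, then $\mbf F_\lambda \models \sigma_{\mathcal D}$ for every $\lambda \geq 3$.
\end{enumerate}
\end{lm}

\begin{proof}
For (1), note that $h_1, h_2$ are commuting permutations of the finite nonempty set $A_1$. Fix $u_0 \in A_1$, and choose $d(u) \in D$ with $u \leq r_{d(u)}$ for each $u \in A_1$. Then $(k,l) \mapsto d(h_1^k h_2^l u_0)$ is a periodic tiling.

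\smallskip \noindent
For (2), let $\tau$ be a tiling of $S = (\mathbb Z/N)^2$. Choose distinct elements $x_{i,s}$, $y_{j,s}$, $p_1$, $p_2$, $q_1$, $q_2$ (for $s \in S$) which freely generate a sublattice of $\mbf F_\lambda$, and call them \emph{letters}. All comparisons below take place in this sublattice, where the letters are join and meet prime. Let $\delta_{21} = e_1$, $\delta_{22} = e_2$, and $\delta_{ij} = 0$ otherwise. Put
\begin{gather*}
u_{i,s} = x_{i,s}(p_1+p_2), \qquad m_{j,s} = y_{j,s} + q_1q_2 + \sum \{ u_{i,t} : t + \delta_{ij} \neq s \}, \\
a_i = \sum_{s} u_{i,s}, \qquad c_j = \prod_{s} m_{j,s}, \qquad r_d = q_1 + \sum \{ u_{1,s} : \tau(s) = d \}.
\end{gather*}
The $u_{i,s}$ form an antichain and no letter is below $a_i$, so $\CJ(a_i) = \{u_{i,s} : s \in S\}$ in $\mbf F_\lambda$ by Lemma~\ref{lm_prime}. The $m_{j,s}$ form an antichain, each summand of $m_{j,s}$ is below a letter, and $c_j$ is below no letter. So $\CM(c_j) = \{m_{j,s} : s \in S\}$. No $u_{i,s}$ is below $p_1$ or $p_2$, and no $m_{j,s}$ is above $q_1$ or $q_2$, so (a) holds. By (W), $u_{i,t} \nleq m_{j,s}$ if and only if $s = t+\delta_{ij}$, and $u_{1,s} \leq r_d$ if and only if $\tau(s) = d$. Thus (b) and (c) hold, $h_j(u_{1,s}) = u_{1,s+e_j}$, and (d) and (e) follow.
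\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_th}(1)]
The $\forall\exists$-sentence $\neg\sigma_{\mathcal D}$ belongs to $T$ exactly when $\mathcal D$ has no periodic tiling. Since $\mbf F_1$ and $\mbf F_2$ have at most four elements, the $\exists\forall$-sentence ``$\sigma_{\mathcal D}$, or there are at most four elements'' belongs to $T$ exactly when $\mathcal D$ has one. Now apply Fact~\ref{fact_tiling}.
\end{proof}

\section{Coding finite relations}

In this section $|X| \geq 3$. For distinct generators $x,y$, let
\[ \Delta(x,y) = \{ xa : y < a \text{ and } x \nleq a \}. \]
This set is definable, and it contains $x(y+z)$ for any third generator $z$. The next lemma is immediate from (W) and the meet primeness of the generators.

\begin{lm}\label{lm_delta}
Let $t \in \Delta(x,y)$. Then $t < x$, and $t$ is below no other generator. If $t \leq \sum S$ and neither $x$ nor $y$ is below $\sum S$, then $t$ is below a member of $S$.
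\end{lm}

\begin{lm}\label{lm_moves}
Let $x,y,z$ be distinct generators.
\begin{enumerate}[(1)]
\item For finite nonempty $A \subseteq \Delta(x,y)$, the element $[A] = y(z+\sum A)$ lies in $\Delta(y,z)$. For two such sets, $[A] \leq z+\sum B$ implies $A \ll B$.
\item The maps $\gamma_{xyz}(t) = y(z+t)$ and $\theta_{xyz}(t) = x(z+y(z+t))$ are order embeddings of $\Delta(x,y)$ into $\Delta(y,z)$ and $\Delta(x,z)$, respectively.
\item For any distinct generators $x',y'$ there is a definable injection of $\Delta(x',y')$ into $\Delta(x,y)$.
\end{enumerate}
\end{lm}

\begin{proof}
We have $z < z+\sum A$, and $z$ is the only generator below $z+\sum A$. So $[A] \in \Delta(y,z)$. Suppose $[A] \leq z+\sum B$. The element $[A]$ is below neither $z$ nor $x$, and $y \nleq z+\sum B$. So (W) gives $\sum A \leq z + \sum B$, and then $A \ll B$ by Lemma~\ref{lm_delta}. This proves (1) and the claim about $\gamma = \gamma_{xyz}$.

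For $\theta = \theta_{xyz}$, we have $\theta(t) = x(z+\gamma(t)) \in \Delta(x,z)$. Suppose $\theta(t) \leq \theta(t') \leq z+\gamma(t')$. As $\theta(t)$ is below neither $z$ nor $y$, (W) gives $\gamma(t) \leq z+\gamma(t') \leq z+t'$. Hence $t \leq t'$ by (1). Item (3) follows by composing maps of these two kinds.
\end{proof}

\begin{notation}\label{not_psi}
Fix three distinct generators $x,y,z$ and let $\Delta = \Delta(x,y)$. We have two order embeddings of $\Delta$ into itself:
\begin{align*}
\psi_0(t) &= \gamma_{zxy}\gamma_{yzx}\gamma_{xyz}(t) = x(y+z(x+y(z+t))), \\
\psi_1(t) &= \theta_{xzy}\theta_{xyz}(t) = x(y+z(y+x(z+y(z+t)))).
\end{align*}
\end{notation}

\begin{lm}\label{lm_pingpong}
For all $t,t' \in \Delta$, the elements $\psi_0(t)$ and $\psi_1(t')$ are incomparable.
\end{lm}

\begin{proof}
Write $\psi_0(t) = x(y+u)$ and $\psi_1(t') = x(y+v)$, where
\[ u = z(x+r) \in \Delta(z,x), \quad r \in \Delta(y,z), \quad v = z(y+s) \in \Delta(z,y), \quad s \in \Delta(x,z). \]
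Neither $\psi_0(t)$ nor $\psi_1(t')$ is below $y$ or $z$. So, by (W), comparability implies $u \leq y+v$ or $v \leq y+u$. In the first case $u \leq y+s$. In the second, (W) gives $v \leq u \leq x+r$ or $s \leq y+u$. But Lemma~\ref{lm_delta} excludes each of $u \leq y+s$, $v \leq x+r$ and $s \leq y+u$. Indeed, it would put the left-hand side below a summand of the right-hand side, and hence below a second generator.
\end{proof}

For $s,t \in \Delta$, define
\[ \langle s,t \rangle = \gamma_{zxy}\gamma_{yzx}\big([\{\psi_0(s),\psi_1(t)\}]\big) \in \Delta. \]
This is a polynomial in $s$ and $t$. By Lemmas~\ref{lm_moves} and~\ref{lm_pingpong}, $\langle s,t\rangle \leq \langle s',t'\rangle$ if and only if $s \leq s'$ and $t \leq t'$. By the same lemmas, the elements $\ell_k = \psi_1^k\psi_0(x(y+z))$, for $k \in \N$, form an infinite antichain in $\Delta$. For $c \in F$, put
\begin{align*}
R_1(c) &= \{ t \in \Delta : \langle \ell, t \rangle \in \CJ(c) \text{ for some } \ell \in \Delta \}, \\
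R_2(c) &= \{ (s,t) \in \Delta^2 : \langle s,t \rangle \in R_1(c) \}.
\end{align*}

\begin{prop}\label{prop_coding}
The sets $R_1(c)$ are exactly the finite subsets of $\Delta$, and the sets $R_2(c)$ are exactly the finite subsets of $\Delta^2$.
\end{prop}

\begin{proof}
The pairing is injective, so these sets are finite and it suffices to treat $R_1$. We have $R_1(x) = \varnothing$. Given $t_0,\dots,t_N \in \Delta$, let $c = \sum_k \langle \ell_k,t_k\rangle$. The summands form an antichain. Neither $x$ nor $y$ is below $c$, so the summands are $c$-prime by Lemma~\ref{lm_delta}. Hence they are the canonical joinands of $c$, and $R_1(c) = \{t_0,\dots,t_N\}$.
\end{proof}

\begin{cor}\label{cor_arith}
The map $\nu(c) = |R_1(c)|$ is an interpretation of $(\N,+,\cdot)$ in $\mbf F$, with parameters $x,y,z$. Its defining formulas depend neither on $X$ nor on the choice of $x,y,z$.
\end{cor}

\begin{proof}
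The map is onto because $\Delta$ is infinite. We have $\nu(c) = \nu(d)$ if and only if some $R_2(e)$ is a bijection from $R_1(c)$ onto $R_1(d)$. Addition is defined by disjoint unions. Multiplication is defined by the sets $\{\langle s,t\rangle : s \in R_1(c),\ t \in R_1(d)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_th}(2)]
For a sentence $\varphi$ of arithmetic, let $\varphi_*$ say that for all distinct generators $x,y,z$ the structure interpreted by $\nu$ satisfies $\varphi$. This is first-order by Fact~\ref{fact_whitman}(2). It holds vacuously in $\mbf F_1$ and $\mbf F_2$, and for $\lambda \geq 3$ it holds in $\mbf F_\lambda$ if and only if $\varphi$ is true. So true arithmetic reduces to $T$.

Conversely, the lattices $\mbf F_n$ for $n \leq \omega$ are uniformly computable, and $\mbf F_\lambda \equiv \mbf F_\omega$ for infinite $\lambda$ \cite{NaPaI}. So from a lattice sentence we can compute a sentence of arithmetic expressing that it belongs to $T$. Both reductions can be made injective by padding, and Myhill's isomorphism theorem applies.
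\end{proof}

\section{Covers and generators}

From now on $\mbf F = \mbf F_n$ with $3 \leq n < \omega$. The empty join is $0$ and the empty meet is $1$. For $S \subseteq X$, the homomorphism onto $\{0,1\}$ given by the characteristic function of $S$ shows that
\begin{equation}\label{eq_split}
\text{every element is above $\textstyle\prod S$ or below $\textstyle\sum (X \setminus S)$.}
\end{equation}

We recall some notions from \cite{FN85} and \cite[Chapter~III]{the_book}. Let $J(0) = \varnothing$, and $J(a) = \{a\}$ if $a$ is a generator. Otherwise let
\[ J(a) = \bigcup_{u \in \CJ(a)} J(u) \qquad \text{or} \qquad J(a) = \{a\} \cup \bigcup_{m \in \CM(a)} J(m), \]
according as $a$ is a proper join or a proper meet. The set $J(a)$ is finite, and $v \in J(a)$ implies $J(v) \subseteq J(a)$. The following lemma is standard.

\begin{lm}\label{lm_J} \
\begin{enumerate}[(1)]
\item If $a \leq \sum S$, then $a \leq \sum R$ for some $R \subseteq J(a)$ with $R \ll S$.
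\item If $c \neq 0$, $u \in \CJ(c)$ and $u \leq b \leq c$, then $u \in J(b)$. Consequently, $J(a+b) \subseteq J(a) \cup J(b)$ for all $a,b$.
\end{enumerate}
\end{lm}

\begin{proof}
Item (1) follows from (W) by induction on the length of $a$. For (2), apply (1) to $b \leq \sum \CJ(c)$. Since $u$ is $c$-prime, we get $u \leq r \leq v$ with $r \in J(b)$ and $v \in \CJ(c)$. Hence $u = r$.
\end{proof}

An element $w$ is \emph{completely join irreducible} if there is a largest element $w_*$ strictly below it. An element $a$ is \emph{lower atomic} if all members of $J(a)$ are completely join irreducible. \emph{Completely meet irreducible} and \emph{upper atomic} are the dual notions, and \emph{totally atomic} means both lower and upper atomic.

Meets of generators are lower atomic, by \eqref{eq_split}. Joins of lower atomic elements are lower atomic, by Lemma~\ref{lm_J}. The canonical joinands and meetands of a lower atomic element are again lower atomic. The duals of these statements hold as well.

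\begin{fact}[{Day \cite{day}, Freese and Nation \cite{FN85}; see \cite[Chapters II, III, VI]{the_book}}]\label{fact_covers} \
\begin{enumerate}[(1)]
\item If $a \nleq b$, then there is a completely join irreducible $w$ with $w \leq a$ and $w \nleq b$.
\item Completely join irreducible elements are lower atomic.
\item If $w$ is completely join irreducible, then there is a largest element $\kappa(w)$ which is above $w_*$ but not above $w$. It is completely meet irreducible, with upper cover $\kappa(w)+w$. The map $\kappa$ is a bijection onto the set of completely meet irreducible elements, and its inverse is given by the dual construction.
\item $\mbf F_n$ has only finitely many totally atomic elements.
\end{enumerate}
\end{fact}

For completely join irreducible $w$, put
\[ w_\dagger = \sum \{ v \in J(w) : v < w \}, \qquad G(w) = \{ g \in X : g \nleq \kappa(w) \}. \]
Then $w_\dagger$ is lower atomic, $w_\dagger \leq w_* \leq \kappa(w)$, and $J(w_\dagger) \subseteq J(w) \setminus \{w\}$.

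\begin{lm}\label{lm_G}
Let $w$ be completely join irreducible.
\begin{enumerate}[(1)]
\item $w \leq w_\dagger + g$ for every $g \in G(w)$.
\item $\prod G(w) \leq w$, and $|G(w)| \geq 2$ unless $w$ is a generator.
\item If $s \leq \kappa(w)$, then $w \in \CJ(w+s)$. Dually, if $s \geq w$, then $\kappa(w) \in \CM(s \cdot \kappa(w))$.
\end{enumerate}
\end{lm}

\begin{proof}
For $g \in G(w)$ we have $w \leq w_*+g$, so (1) follows from Lemma~\ref{lm_J}(1). For (2), note that $w \nleq \sum (X \setminus G(w))$. So $G(w) \neq \varnothing$, and $\prod G(w) \leq w$ by \eqref{eq_split}. If $G(w) = \{g\}$, then $g \leq w$ and $g \nleq w_*$, so $w = g$. For (3), some canonical joinand of $w+s$ is not below $\kappa(w)$. It is then below $w$ but not below $w_*$, so it equals $w$.
\end{proof}

\begin{lm}\label{lm_half}
Let $y$ be a generator.
\begin{enumerate}[(1)]
\item Let $e$ be lower atomic, with $0 < ya \leq e$, $y \nleq e$ and $a \nleq e$. Then there is $f \in J(e)$ with $f \leq e$ such that $a \leq f_\dagger + g$ for every $g \in G(f) \setminus \{y\}$. Moreover, $a \leq e+g$ for some generator $g \neq y$.
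\item Let $a$ be upper atomic, with $a \leq b+y < 1$, $a \nleq y$ and $a \nleq b$. Then $ga \leq b$ for some generator $g \neq y$.
\end{enumerate}
\end{lm}

\begin{proof}
By (W), $ya$ is below a canonical joinand of $e$. So we can choose $f$ minimal among the members of $J(e)$ with $ya \leq f \leq e$. By (W) and minimality, $ya \nleq f_\dagger$. Let $g \in G(f) \setminus \{y\}$. Then $ya \leq f_\dagger+g$ and $y \nleq f_\dagger+g$. So (W) gives $a \leq f_\dagger+g$ or $ya \leq g$, and in the latter case $a \leq g$. Such a $g$ exists by Lemma~\ref{lm_G}(2), because $f$ is not meet prime and so is not a generator. This proves (1). Item (2) is the dual of the last statement of (1).
\end{proof}

\begin{lm}\label{lm_inv}
Let $P \subseteq X$, $p = \prod P$, $b \leq p$ and $y \in X$. If $a$ is upper atomic and $a \leq b+y$, then $ap \leq b+yp$.
\end{lm}

\begin{proof}
We use induction on the length of $a$. We may assume that $P \neq \varnothing$, $a \nleq b$ and $a \nleq y$. Then $a$ is not a generator, and $b+y < 1$ because $n \geq 3$. If $a$ is a proper meet, then by (W) one of its canonical meetands is below $b+y$, and we apply induction to that meetand.

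Let $a$ be a proper join. By Lemma~\ref{lm_half}(2), $ga \leq b$ for some generator $g$. If $g \in P$, then $ap \leq b$. If $g \notin P$, then $ga \leq p$ forces $a \leq p$. By induction, each $u \in \CJ(a)$ then satisfies $u = up \leq b+yp$.
\end{proof}

\begin{prop}\label{prop_descent}
Let $a$ be upper atomic but not lower atomic.
\begin{enumerate}[(1)]
\item There is a generator $y$ such that $a \nleq e+y$ for every lower atomic $e \leq a$.
\item If $a$ is comparable with no generator, then $za \nleq e+y$ for all distinct generators $y,z$ and every lower atomic $e \leq a$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ be the set of generators above $a$, and let $p = \prod P$. Since $a \neq 0$, we have $P \neq X$.

\smallskip \noindent
\emph{Case 1: $yp \leq a$ for some generator $y \notin P$.} If $e \leq a$ is lower atomic and $a \leq e+y$, then Lemma~\ref{lm_inv} gives $a = e+yp$. This element is lower atomic, a contradiction. So $y$ witnesses (1).

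\smallskip \noindent
\emph{Case 2: $yp \nleq a$ for all generators $y \notin P$.} Since $a$ is not a generator, no generator is below $a$. We show that every $y \notin P$ witnesses (1). If not, choose $y \in X \setminus P$ and a lower atomic $e \leq a$ with $a \leq e+y$, such that $|J(e)|$ is as small as possible.

We have $a \nleq y$ and $a \nleq e$. Also $e+y < 1$, as $y$ is the only generator below $e+y$. By Lemma~\ref{lm_half}(2), $y'a \leq e$ for some generator $y'$, and $y' \notin P$ because $a \nleq e$. Moreover $y'a \neq 0$. Otherwise $a$ would be below all generators except $y'$, and so would equal their meet by \eqref{eq_split}.

Now Lemma~\ref{lm_half}(1) yields $f \in J(e)$ with $f \leq e$ such that $a \leq f_\dagger+g$ for all $g \in G(f) \setminus \{y'\}$. If $G(f) \subseteq P \cup \{y'\}$, then $y'p \leq \prod G(f) \leq f \leq a$, against the case hypothesis. So $a \leq f_\dagger+g$ for some generator $g \notin P$. But $f_\dagger \leq a$ is lower atomic and $J(f_\dagger) \subsetneq J(e)$. This contradicts the choice of $e$, and (1) is proved.

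\smallskip \noindent
Under the hypothesis of (2), we are in Case 2 with $P = \varnothing$. So $a \nleq e+g$ for every generator $g$. Suppose $za \leq e+y$. As $z \nleq e+y$ and $za \nleq y$, (W) gives $0 < za \leq e$. Then Lemma~\ref{lm_half}(1) gives $a \leq e+g$ for some generator $g$, a contradiction.
\end{proof}

\section{Bi-interpretability}

We keep $\Delta$ and $\nu$ from Section~4, for one fixed triple of generators. The letters $x,y,z$ again denote arbitrary generators.

\begin{definition}
A subset of $F$ is \emph{reachable} if it is contained in the image of a definable partial function from $\Delta$ to $F$.
\end{definition}

The union of two reachable sets is reachable, because $\psi_0$ and $\psi_1$ are definable injections with disjoint images. In particular, finite sets are reachable. The image of a reachable set under a definable partial function is reachable. Each $\Delta(x,y)$ is reachable by Lemma~\ref{lm_moves}(3).

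\begin{definition}
Let $y,z$ be distinct generators. An element $t$ is a \emph{$(z,y)$-gate} if $t \leq z$, $t \nleq y$ and $t$ is $(t+y)$-prime. It is a \emph{dual $(z,y)$-gate} if $t \geq z$, $t \ngeq y$ and $t$ is $ty$-coprime.
\end{definition}

\begin{lm}\label{lm_gates}
The set of all gates and dual gates is reachable.
\end{lm}

\begin{proof}
It suffices to treat one pair $(z,y)$. Let $x$ be a third generator. The map $t \mapsto x(y+t)$ sends $(z,y)$-gates into $\Delta(x,y)$. Suppose that the gates $t,t'$ have the same image. This image is below neither $y$ nor $z$, so (W) gives $y+t \leq y+t'$, and symmetrically. By primeness, $t = t'$.

The map $t \mapsto ty$ sends the dual $(z,y)$-gates other than $z$ into $\Delta(y,z)$, and it is injective on them by coprimeness. Both maps are definable, hence so are their inverses.
\end{proof}

\begin{prop}\label{prop_reach}
The set of completely join irreducible elements is reachable.
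\end{prop}

\begin{proof}
Let $w$ be completely join irreducible and let $q = \kappa(w)$. By Fact~\ref{fact_covers}(4), after discarding finitely many $w$ we may assume that neither $w$ nor $q$ is totally atomic. Thus $q$ is upper atomic but not lower atomic, and dually for $w$. We distinguish four cases. In each, we recover $w$ or $q$ from a gate or a dual gate by one of finitely many definable partial functions. Since $\kappa$ is a definable bijection, Lemma~\ref{lm_gates} then finishes the proof.

\smallskip \noindent
\emph{Case 1: $w \leq z$ and $y \leq q$ for some generators $z,y$.} Then $w \nleq y$, and $w$ is itself a $(z,y)$-gate by Lemma~\ref{lm_G}(3).

\smallskip \noindent
\emph{Case 2: $w \leq z$ for a generator $z$, and no generator is below $q$.} We find a gate $t$ such that $q$ is the only canonical meetand of $t$ which is above no generator.

Let $a = zq$. It is upper atomic. It is not lower atomic, because $q \in \CM(a)$ by Lemma~\ref{lm_G}(3). Take $y$ as in Proposition~\ref{prop_descent}(1). Then $a \nleq y$, so $y \neq z$. Let $e$ be the join of those canonical joinands of $a+y$ which are below $a$. Since $a \leq e+y$, the element $e$ is not lower atomic. So there is $u \in \CJ(a+y)$ with $u \leq a$ which is not lower atomic. We note three consequences.
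\begin{enumerate}[(i)]
\item $u \nleq y$, since otherwise $u = y$ by Lemma~\ref{lm_prime}(2).
\item $u \nleq w_\dagger$, since otherwise $u \leq w_\dagger \leq a$, and $u \in J(w_\dagger)$ by Lemma~\ref{lm_J}(2).
\item $u \nleq x$ for some generator $x \neq y$, since otherwise $u = \prod (X \setminus \{y\})$ by (i) and~\eqref{eq_split}.
\end{enumerate}
As $u \leq z$, the generators $x,y,z$ are distinct. Put
\[ m = w_\dagger + y + x(a+y), \qquad t = am. \]
We have $t+y \leq m \leq a+y$. Since $u$ is $(a+y)$-prime, (i)--(iii) give $u \nleq m$. Hence $a \nleq t+y$. Next, $x(a+y)$ is below neither $y$ nor $z$, and neither $x$ nor $a+y$ is below $t+y$. So $x(a+y) \nleq t+y$ by (W), and therefore $m \nleq t+y$. It follows that $t$ is $(t+y)$-prime, and that $t \nleq y$ because $a, m \nleq y$. Thus $t$ is a $(z,y)$-gate.

Since $y \in G(w)$, we have $w \leq w_\dagger+y \leq m$. So $w \leq zm$, and $q$ is a canonical meetand of $t = (zm)q$ by Lemma~\ref{lm_G}(3). Every other canonical meetand of $t$ is above $z$, or above $m \geq y$, as required.

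\smallskip \noindent
\emph{Case 3: some generator is below $q$, and no generator is above $w$.} This is dual to Case 2. There is a dual gate $t$ such that $w$ is the only canonical joinand of $t$ which is below no generator.

\smallskip \noindent
\emph{Case 4: no generator is below $q$, and no generator is above $w$.} An element strictly above $q$ is above $w$, and an element strictly below $w$ is below $q$. So neither $w$ nor $q$ is comparable with a generator. By Lemma~\ref{lm_G}(1), $w+g = w_\dagger+g$ for every generator $g$.

Let $x,y,z$ be distinct generators. By Proposition~\ref{prop_descent}(2), $yq \nleq w_\dagger+x$. So there is a completely join irreducible $c \leq yq$ with $c \nleq w+x$. Put
\[ a = w + xq + c, \qquad b = za. \]
Then $a$ is comparable with no generator. Hence $0 < b < z$, and $b$ is below no generator other than $z$. By Lemma~\ref{lm_G}(3), $w \in \CJ(a)$. Every other canonical joinand of $a$ is below $x$ or $y$.

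We claim that $b \nleq w$. Otherwise Lemma~\ref{lm_half}(1) gives $a \leq w+g$ for some generator $g$. If $g = x$, this contradicts the choice of $c$. If $g \neq x$, then $xq \leq w_\dagger+g$, against Proposition~\ref{prop_descent}(2). So $b$ is below none of $w$, $xq$, $c$, and the dual of Lemma~\ref{lm_prime} gives $\CM(b) = \{z,a\}$.

We claim that $b$ is a $(z,y)$-gate. Since $z \nleq b+y$, it suffices to show that $a \nleq b+y$. Suppose otherwise. Then $xq \leq b+y$. As $xq$ is below neither $z$ nor $y$, and $x \nleq b+y$, (W) gives $q \leq b+y$. By Lemma~\ref{lm_half}(2), $gq \leq b \leq z$ for some generator $g$, and necessarily $g = z$. Thus
\[ zq \leq a \leq (w_\dagger + c) + x. \]
But $w_\dagger + c$ is lower atomic and below $q$, contradicting Proposition~\ref{prop_descent}(2).

Now $w$ is recovered from the gate $b$: the element $a$ is the canonical meetand of $b$ other than $z$, and $w$ is the only canonical joinand of $a$ which is below no generator.
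\end{proof}

\begin{proof}[Proof of Theorem~\ref{bi_th}]
Fix a computable enumeration $a_0,a_1,\dots$ of $F$ without repetitions. This is an interpretation of $\mbf F$ in $\N$, and $\nu$ is an interpretation of $\N$ in $\mbf F$. We must show that the two composite maps are definable (cf.~\cite[Section~2]{AKNS}). The composite $k \mapsto \nu(a_k)$ counts a finite set defined uniformly from $k$ by an arithmetical formula, so it is arithmetical. It remains to define $c \mapsto a_{\nu(c)}$ in $\mbf F$. Below, natural numbers are represented in $\mbf F$ through $\nu$, so that every arithmetical relation is definable in $\mbf F$.

By Proposition~\ref{prop_reach}, there is a definable partial function $\rho$ from $\Delta$ to $F$ whose image contains all completely join irreducible elements. Suppose that $R_2(c)$ is a linear order on a finite set $\{t_0 < \dots < t_k\}$, and that $R_2(d)$ is a function $\phi$ from this set to the domain of $\rho$. We then say that $(c,d)$ \emph{codes} the sequence $\rho(\phi(t_0)), \dots, \rho(\phi(t_k))$. The $j$-th term is definable from $c$, $d$ and $j$, because $t_j$ is the element with exactly $j$ predecessors. By Proposition~\ref{prop_coding}, every finite nonempty sequence of completely join irreducible elements has a code.

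List the completely join irreducible elements as $w_0,w_1,\dots$ in order of length, breaking ties by the enumeration $(a_k)$. The first $n$ are the generators. By Fact~\ref{fact_covers}(2), for $l \geq n$ the canonical form of $w_l$ reads
\begin{equation}\label{eq_rec}
w_l = \prod_{i < r_l} \ \sum_{j \in S_{l,i}} w_j, \qquad \text{with } S_{l,i} \subseteq \{0,\dots,l-1\}.
\end{equation}
Complete join irreducibility is a first-order property in the computable lattice $\mbf F$. So the relations $i < r_l$, $j \in S_{l,i}$ and $w_j \leq a_k$ are arithmetical in the indices.

Now $v = w_k$ if and only if there is a coded sequence $v_0,\dots,v_k$ ending in $v$, such that $v_l = w_l$ for the indices $l < n$, and the $v_l$ satisfy the recursion \eqref{eq_rec} for the indices $l \geq n$. This condition is first-order, since joins and meets of definable finite sets are least upper and greatest lower bounds. Hence $k \mapsto w_k$ is definable in $\mbf F$. Finally, by Fact~\ref{fact_covers}(1),
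\[ a = a_k \quad \text{if and only if} \quad \forall j \ (w_j \leq a \ \leftrightarrow \ w_j \leq a_k). \]
Here $w_j \leq a$ is definable by what we just proved, and $w_j \leq a_k$ is an arithmetical relation between $j$ and $k$. So $k \mapsto a_k$ is definable in $\mbf F$. All parameters used are terms in the generators.
\end{proof}

The passage to Corollary~\ref{main_cor} uses a theorem found independently by Kh\'elif and Scanlon.

\begin{fact}[{\cite{khelif}; see \cite[Theorem~7.14]{nies} or \cite[Proposition~2.28]{AKNS}}]\label{fact_qfa}
Let $A$ be a finitely generated structure in a finite language which is bi-interpretable with $(\N,+,\cdot)$, possibly with parameters. Then there is a sentence true in $A$ such that every finitely generated structure satisfying it is isomorphic to $A$.
\end{fact}

\begin{proof}[Proof of Corollary~\ref{main_cor}]
Item (1) follows from Theorem~\ref{bi_th} and Fact~\ref{fact_qfa}. In (2), necessity is clear. Conversely, by Theorem~\ref{bi_th}, an arithmetical relation is defined by a formula with the generators as parameters. If the relation is invariant, we replace these parameters by variables and quantify over all enumerations of the generators, which form a set definable without parameters.
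\end{proof}

\begin{remark}\label{rem_infinite}
The range of $n$ in Theorem~\ref{bi_th} cannot be enlarged. The lattices $\mbf F_1$ and $\mbf F_2$ are finite. In a structure bi-interpretable with arithmetic, all elements are definable from one finite tuple. For infinite $\lambda$, however, every finite tuple of $\mbf F_\lambda$ is fixed by a nontrivial automorphism.
\end{remark}

\end{document}
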